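# Optimal Global Convergence for Quantum Variational Classifiers using Spectral Weight Re-Mapping

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational quantum classifiers are trained by gradient descent on rotation angles, usually with no guarantee of finding a good classifier. Kölle et al. observed experimentally that training is faster when each weight first passes through a bounded function. We introduce *spectral weight re-mapping*, which arranges the weights in Hermitian matrices and re-maps their eigenvalues. For every dataset with $N$ samples and $K$ classes, gradient descent with a fixed learning rate and a suitable weight decay then comes within $\varepsilon$ of the lowest cross-entropy of any measurement on the embedded data in $O(KN(1/\varepsilon+\log K))$ steps. The bound does not depend on the number $n$ of qubits and needs no assumption on kernels, Jacobians or the trajectory. For two classes, it is optimal up to a constant among all re-mappings with the same effective learning rate. Under angle embedding, each class requires a circuit of $O(nN^2)$ gates. We also show that re-mapping weights one at a time can leave training stuck at chance level on the very same circuits. All results are theoretical.

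## 1 INTRODUCTION

Much of machine learning rests on the fact that gradient descent fits parameterized models well. Quantum machine learning adopts this recipe with variational quantum circuits (VQCs), whose parameters are the angles of rotation gates. Each training step consumes time on quantum hardware, so it matters both how many steps are needed and where they lead. The loss of a VQC is periodic and non-convex, and in general neither question has a satisfactory answer.

Kölle et al. (2022) proposed to place a fixed function $\varphi$, such as a clamp or a scaled hyperbolic tangent, between each weight and its angle. They reported faster convergence on the Iris and Wine datasets. We call this *entrywise* re-mapping. Their evidence is empirical. It does not say whether training reaches the best classifier, or how fast a re-mapping can make it.

We answer both questions. We keep their loss, their gate set and their gradient update rule, and we change the re-mapping and the wiring of the circuit. Our results are as follows.

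- **Global convergence.** With spectral re-mapping, the regularized loss has no stationary points other than global minima. Gradient descent converges linearly from every initial point (Theorem 1).
- **Rate.** With a decreasing weight decay, the loss comes within $\varepsilon$ of the optimum over all measurements in $O(KN(1/\varepsilon+\log K))$ steps (Theorem 2). This uses a nonlinear decay term. Ordinary weight decay also works, at the cost of another factor $KN$ (Theorem 3).
- **Optimality.** For two classes, no re-mapping improves on Theorem 2 by more than a constant at the same effective learning rate (Theorem 4).
- **Separation.** Entrywise re-mapping admits no such guarantee, even on circuits that can express the optimum (Theorem 5).

We first fix notation and review earlier work. We then describe the re-mapping, the circuit, two test datasets and the training procedure. The proofs follow, and we close with limitations.

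## 2 VARIATIONAL QUANTUM CIRCUITS

A training set consists of $n$-qubit states $|\psi_1\rangle,\dots,|\psi_N\rangle$ with labels $y_i\in\{1,\dots,K\}$. We assume that $K\ge2$ and that every class occurs. Running a circuit and measuring $Z$ on one qubit evaluates an observable with spectrum in $[-1,1]$. We call such observables *admissible*.

A classifier has an admissible observable $M_c$ and a bias $b_c$ for each class $c$. Its logits and loss are

$$z_{ic}=\langle\psi_i|M_c|\psi_i\rangle+b_c,\qquad L(M,b)=\frac1N\sum_i\Big(\log\sum_c e^{z_{ic}}-z_{iy_i}\Big).$$

Let $L^*$ be the minimum of $L$ over all admissible observables and all biases. No classifier of the type used by Kölle et al. has a lower loss, whatever its depth, re-mapping or optimizer.

Only the compression of $M_c$ to the span $\mathcal S$ of the training states affects $L$. Unless stated otherwise, we therefore view $M=\bigoplus_cM_c$ as a block-diagonal matrix of size $D=K\dim\mathcal S\le KN$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and $\|\cdot\|_1$ for the trace norm. We use three elementary facts.

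**(F1)** $L$ is convex in $(M,b)$, and its gradient is 1-Lipschitz. Indeed, the Hessian of log-sum-exp has norm at most $1/2$, and the linear map $(M,b)\mapsto z_i$ has norm at most $\sqrt2$.

**(F2)** Let $p_{ic}$ be the softmax probabilities. The gradient $G=\nabla_ML$ has blocks $G_c=\frac1N\sum_i(p_{ic}-\mathbf 1[y_i=c])|\psi_i\rangle\langle\psi_i|$. Hence $\|G\|\le\|G\|_1\le2$.

**(F3)** There is a minimizer $(M^*,b^*)$ with

$$D+\|b^*\|^2\le B:=2KN.$$

To see this, fix $M$. Since every class occurs, an optimal $b$ exists, and it makes $\sum_ip_{ic}$ equal to the size of class $c$. As $p_{ic}\ge e^{b_c-b_{c'}-2}p_{ic'}$, we get $b_c-b_{c'}\le2+\log N$. After a common shift, $|b_c|\le1+\frac12\log N\le\sqrt N$. Compactness now gives a joint minimizer.

## 3 RELATED WORK

Kölle et al. (2023) extended the study of entrywise re-mapping to more functions and eight datasets, again empirically. For prescribed circuits with independent angles, training can face exponentially many local minima (You and Wu, 2021), and even approximating a local minimum is NP-hard (Koh et al., 2026).

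The closest global guarantees are conditional. You et al. (2023) prove linear convergence of gradient flow for over-parameterized circuits, provided that a time-dependent kernel stays uniformly positive definite. Jing et al. (2026) require a lower bound on the Jacobian along the trajectory. Yao et al. (2026) assume a Polyak–Łojasiewicz (PL) inequality. For eigensolvers with locally surjective circuits, Wiedmann et al. (2025) show that gradient descent almost surely either reaches a ground state or diverges. We prove a global PL inequality with an explicit constant for every dataset, so our guarantees need no such condition.

Optimizing directly over observables is known to be a convex problem (Schuld, 2021). Measurements obtained by applying a function to the spectrum of a trainable matrix appear in the Fermi–Dirac machines of Liu and Wilde (2026) and He et al. (2026). Liu and Wilde solve linear measurement problems through a concave dual. We are not aware of a global rate for gradient descent on the non-convex training loss of such a model.

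Several ideas in our proofs come from elsewhere:

- The passage from a PL inequality to linear convergence is standard (Karimi et al., 2016).
- Convexity hidden behind a reparameterization is studied by Fatkhullin et al. (2023), for maps with a Lipschitz inverse. Ours has none.
- Agarwal et al. (2021) use a logarithmic barrier to turn small gradients into global optimality for softmax policies. Halving the barrier weight is the path-following idea of interior-point methods.
- Our circuit uses the sequential structure of matrix product states (Schön et al., 2005).
- Traps at Clifford points were analyzed through Pauli expansions by Nemkov et al. (2024).

## 4 OUR APPROACH

### 4.1 Spectral Weight Re-Mapping

For each class, we arrange the weights in a Hermitian matrix $W_c$ on $\mathcal S$, and we put $W=\bigoplus_cW_c$. Let $\varphi$ clamp a real number to $[-\pi/2,\pi/2]$. We apply $\varphi$ to the *eigenvalues* of $W_c$. The result, extended by zero on $\mathcal S^\perp$, serves as a matrix-valued rotation angle for one readout qubit:

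$$U_c=\exp\big(-\tfrac i2\,\varphi(W_c)\otimes Y\big).$$

The readout qubit starts in $R_Y(-\pi/2)|0\rangle$ and is measured in the $Z$ basis. On an eigenvector of $W_c$ with eigenvalue $a$, the expected outcome is $\sin\varphi(a)$. The observables of the classifier are thus

$$M=s(W),\qquad s:=\sin\circ\,\varphi .$$

Every admissible $M$ has this form. Both $s$ and $s'$ are 1-Lipschitz.

Restricting $W_c$ to $\mathcal S$ only saves memory. If $W_c$ acts on the whole Hilbert space and starts at zero, the gradient formula in Lemma 1 shows that it stays supported on $\mathcal S$. The re-mapping itself therefore does not depend on the data.

### 4.2 Variational Circuit Architecture

Our convergence results hold for any embedding. For angle embedding, which produces product states, the circuit also has polynomial size.

**Proposition 1.** *If the training states are product states, the measurement of $s(W_c)$ can be implemented exactly with $O(nN^2)$ gates of type $R_Y$, $R_Z$ and CNOT. The wiring depends only on $n$ and an upper bound on $N$, and all angles lie in $[-\pi,\pi]$.*

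*Proof.* Let $q=\min(n,\lceil\log_2N\rceil)$. We clear the qubits $j=q+1,\dots,n$ in turn. Before step $j$, each training state consists of a vector on the first $q$ qubits, zeros on the cleared qubits, and its original factors on qubits $j,\dots,n$. On the first $q$ qubits together with qubit $j$, these $N$ states span at most $2^q$ dimensions. So a unitary on these $q+1$ qubits sets qubit $j$ to $|0\rangle$ for all of them.

Afterwards, one unitary on the first $q$ qubits maps the eigenvectors of $W_c$ to computational basis states. We then apply at most $2^q$ rotations to the readout qubit, each controlled on one $n$-bit string. The whole circuit equals $U_c$ followed by a unitary on the data qubits, which does not affect the readout.

Any unitary on $q+1$ qubits takes $O(4^q)$ gates with a fixed wiring (Shende et al., 2006). A rotation with $n$ controls takes $O(n)$ gates (Barenco et al., 1995). Reducing angles modulo $2\pi$ only changes a global phase. ∎

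The map from $W$ to these angles is a weight re-mapping into $[-\pi,\pi]$ in which each angle may depend on many weights.

### 4.3 Datasets

The upper bounds hold for all datasets. The negative results use two binary datasets, both produced by $R_Y$ angle embedding. For these we write the labels as $y_i=\pm1$ and define the margins $u_i=y_i(z_{i1}-z_{i2})$, with mean $\bar u$. Then $L$ is the mean of $f(u_i)$, where $f(u)=\log(1+e^{-u})$ satisfies

$$\log2-\tfrac u2\le f(u)\le\log2-\tfrac u2+\tfrac{u^2}8. \tag{1}$$

Both datasets are balanced, so the biases do not affect $\bar u$.

#### 4.3.1 Tilted Dataset

Fix $\delta\in(0,1/4]$. The first qubit has Bloch vector $(\sqrt{1-\delta^2},0,y\delta)$, where $y$ is the label. The other qubits range over all patterns of $|+\rangle$ and $|-\rangle$. Then $N=2^n$ and

$$\sum_iy_i|\psi_i\rangle\langle\psi_i|=\delta Z_1. \tag{2}$$

#### 4.3.2 Parity Dataset

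Fix sets of qubits $T\ne\emptyset$ and $V$. The qubits in $T\cup V$ range over all patterns of $|\pm\rangle$, and the others are in $|0\rangle$. The label is the product of the signs on $T$. Then $N=2^{|T\cup V|}$ and

$$\sum_iy_i|\psi_i\rangle\langle\psi_i|=X_T\otimes I_{V\setminus T}\otimes|0\cdots0\rangle\langle0\cdots0|. \tag{3}$$

Here $L^*=f(2)<0.13$. The lower bound follows from $\bar u\le2$ and Jensen's inequality, and $M_1=-M_2=X_T$ attains it.

### 4.4 Training

Write $w=(W,b)$. We use the update rule

$$w_{t+1}=w_t-\eta\nabla F(w_t), \tag{4}$$

where $F$ is the re-mapped loss plus a weight decay term of strength $\lambda\in(0,1]$. As in Kölle et al. (2022), the re-mapping acts in the forward pass only, and the weights are never projected.

*Ordinary decay* uses the objective

$$\tilde F_\lambda(w)=L(s(W),b)+\tfrac\lambda2\|w\|^2 .$$

*Tangent decay* replaces the force $\lambda W$ by a truncated version of $\lambda\tan W$. Let $\alpha=\arctan(4/\sqrt\lambda)$, and define $r=r_\lambda$ by

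$$r(0)=r'(0)=0,\qquad r''(a)=1+\tan^2\min(|a|,\alpha).$$

Thus $r(a)=-\log\cos a$ for $|a|\le\alpha$, and $1\le r''\le1+16/\lambda$ everywhere. The objective is

$$F_\lambda(w)=L(s(W),b)+\lambda\operatorname{tr}r_\lambda(W)+\tfrac\lambda2\|b\|^2 .$$

Since $r(a)\ge a^2/2$, it attains its minimum $F_\lambda^*$. We call $W$ *interior* if its spectrum lies in $[-\alpha,\alpha]$.

The *halving schedule* starts from $w=0$ and $\lambda=1/B$, with $\eta=1/20$. It repeats (4) while the gradient norm exceeds the threshold in Table 1. It then halts if the stopping condition holds. Otherwise it halves $\lambda$ and begins a new stage from the current weights.

**Table 1:** The halving schedule for a target accuracy $\varepsilon\in(0,1]$.

| Decay | Objective | Gradient threshold | Stopping condition |
|---|---|---|---|
| Tangent | $F_\lambda$ | $\lambda\sqrt B$ | $\lambda B\le\varepsilon$ |
| Ordinary | $\tilde F_\lambda$ | $\lambda$ | $8\lambda B\le\varepsilon$ |

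## 5 CONVERGENCE ANALYSIS

Matrix entries refer to an eigenbasis $|e_j\rangle$ of $W$ that respects the blocks, with eigenvalues $a_j$. Define

$$s[a,x]=\int_0^1s'(a+\tau(x-a))\,d\tau,\qquad \mathcal J(H)_{jk}=s[a_j,a_k]\,H_{jk}.$$

The map $\mathcal J$ is self-adjoint. It is the Daleckii–Krein derivative of $s$ at $W$.

### 5.1 Global Convergence

**Lemma 1.** *The map $W\mapsto s(W)$ is 1-Lipschitz, and*

$$\nabla_WF_\lambda=\mathcal J(G)+\lambda r'(W),\qquad \nabla_W\tilde F_\lambda=\mathcal J(G)+\lambda W.$$

*Both objectives satisfy $F(w+h)\le F(w)+\langle\nabla F(w),h\rangle+10\|h\|^2$.*

*Proof.* Let $W+H$ have eigenvectors $|v_l\rangle$ and eigenvalues $x_l$. Since $\langle e_j|H|v_l\rangle=(x_l-a_j)\langle e_j|v_l\rangle$, we have

$$\langle e_j|s(W+H)-s(W)|v_l\rangle=s[a_j,x_l]\,\langle e_j|H|v_l\rangle .$$

This gives the Lipschitz bound. The same argument shows that $W\mapsto\lambda r'(W)$, the gradient of $\lambda\operatorname{tr}r(W)$, is 17-Lipschitz.

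The corresponding entry of $s(W+H)-s(W)-\mathcal J(H)$ is

$$\sum_k\big(s[a_j,x_l]-s[a_j,a_k]\big)H_{jk}\langle e_k|v_l\rangle .$$

Since $|s[a_j,x_l]-s[a_j,a_k]|\le|x_l-a_k|/2$, its modulus is at most $\frac12\sum_k|H_{jk}|\,|\langle e_k|H|v_l\rangle|$. The remainder therefore has norm at most $\|H\|^2/2$, which proves the gradient formulas.

In the quadratic bound, (F1) contributes $1/2$, the remainder contributes $\|G\|/2\le1$, and the decay term contributes at most $17/2$. These sum to 10. ∎

In particular, a step (4) with $\eta=1/20$ lowers the objective by at least $\|\nabla F\|^2/40$.

The next lemma is the core of the paper. The map $\mathcal J$ degenerates as eigenvalues approach $\pm\pi/2$, and tangent decay compensates for this exactly.

**Lemma 2.** *Let $w$ be arbitrary and $E=\nabla F_\lambda(w)$. Then:*

- *(a)* $F_\lambda(w)-F_\lambda^*\le\|E\|^2/(2\lambda)$;
- *(b)* $L(w)-L^*\le\|E\|^2/(2\lambda)+\lambda B/2$;
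- *(c) if $W$ is not interior, then $\|E\|^2\ge8\lambda$.*

*Proof.* Write $E=(E_W,E_b)$, $M=s(W)$ and $\ell(M,b)=L(M,b)+\frac\lambda2\|b\|^2$. Let $M'$ be admissible, let $b'$ be arbitrary, and put $A=M-M'$. By convexity of $L$,

$$\ell(M,b)-\ell(M',b')\le\langle G,A\rangle+\langle E_b,b-b'\rangle-\tfrac\lambda2\|b-b'\|^2\le\langle G,A\rangle+\frac{\|E_b\|^2}{2\lambda}. \tag{5}$$

*Case 1: $W$ is not interior.* We have $|r'(a)|\,s'(a)\le1$ for all $a$, because $|r'(a)|\le|\tan a|$ for $|a|<\pi/2$ and $s'$ vanishes elsewhere. Keeping only diagonal entries and using (F2),

$$\|E_W\|^2\ge\sum_j\big(s'(a_j)G_{jj}+\lambda r'(a_j)\big)^2\ge\lambda^2\sum_jr'(a_j)^2-4\lambda .$$

The function $\lambda(r'^2/2-r)$ has derivative $\lambda r'(r''-1)$. It is therefore nonnegative and nondecreasing in $|a|$. At $a=\alpha$ it equals

$$8-\tfrac\lambda2\log(1+16/\lambda)\ge8-\tfrac12\log17>6 .$$

Some eigenvalue has $|a_j|>\alpha$, so

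$$\frac{\|E_W\|^2}{2\lambda}\ge\lambda\operatorname{tr}r(W)+4 .$$

This proves (c). Since $\langle G,A\rangle\le2\|G\|_1\le4$, inequality (5) gives $F_\lambda(w)-\ell(M',b')\le\|E\|^2/(2\lambda)$. Choosing $(M',b')$ from a minimizer of $F_\lambda$ gives (a). Choosing $(M^*,b^*)$ gives (b).

*Case 2: $W$ is interior.* Let $\gamma_j=\cos a_j>0$. The cosine is concave on $[-\pi/2,\pi/2]$, so

$$s[a_j,a_k]\ge\tfrac12(\gamma_j+\gamma_k)\ge\sqrt{\gamma_j\gamma_k}. \tag{6}$$

Put $\Delta=\mathcal J^{-1}(A)$. By (6) and the inequality $2/(\gamma_j\gamma_k)\le\gamma_j^{-2}+\gamma_k^{-2}$,

$$\|\Delta\|^2\le\sum_{j,k}\frac{|A_{jk}|^2}{\gamma_j\gamma_k}\le\sum_j\frac{(A^2)_{jj}}{\gamma_j^2}.$$

Since $M$ is diagonal with entries $\sin a_j$, expanding the square gives

$$(A^2)_{jj}=2A_{jj}\sin a_j+\gamma_j^2-(I-M'^2)_{jj}.$$

Define $Q=(\cos W)^{-1}(I-M'^2)(\cos W)^{-1}$, which is positive semidefinite. As $\Delta_{jj}=A_{jj}/\gamma_j$, the last two displays yield

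$$\|\Delta\|^2\le2\langle\tan W,\Delta\rangle+D-\operatorname{tr}Q .$$

By Lemma 1, $\langle G,A\rangle=\langle\mathcal J(G),\Delta\rangle=\langle E_W-\lambda\tan W,\Delta\rangle$. Therefore

$$\langle G,A\rangle\le\langle E_W,\Delta\rangle-\tfrac\lambda2\|\Delta\|^2+\tfrac\lambda2(D-\operatorname{tr}Q)\le\frac{\|E_W\|^2}{2\lambda}+\tfrac\lambda2(D-\operatorname{tr}Q). \tag{7}$$

For (b), take $(M',b')=(M^*,b^*)$ and combine (5), (7), $\operatorname{tr}Q\ge0$ and (F3).

For (a), let $(W',b')$ minimize $F_\lambda$ and take $M'=s(W')$. By (c), $W'$ is interior, so $I-M'^2=\cos^2W'$ and $Q$ is positive definite. Applying $1-x\le-\log x$ to the eigenvalues of $Q$ gives

$$D-\operatorname{tr}Q\le-\log\det Q=2\operatorname{tr}r(W')-2\operatorname{tr}r(W).$$

Inserting this into (7) and (5) proves (a). ∎

**Theorem 1.** *Fix any dataset, any $\lambda\in(0,1]$, any $\eta\in(0,1/20]$ and any initial point $w_0$. Run (4) on $F_\lambda$ with conditionally unbiased gradient estimates of variance at most $\sigma^2$. Then $\Phi_t=\mathbb E\,F_\lambda(w_t)-F_\lambda^*$ satisfies*

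$$\Phi_t\le(1-\eta\lambda)^t\,\Phi_0+\frac{10\eta\sigma^2}{\lambda},\qquad \mathbb E\,L(w_t)-L^*\le\frac{20}\lambda\Phi_t+\lambda KN .$$

*Proof.* By Lemma 1, one step lowers the objective in expectation by at least $\frac\eta2\|\nabla F_\lambda\|^2-10\eta^2\sigma^2$. Lemma 2(a) then gives $\Phi_{t+1}\le(1-\eta\lambda)\Phi_t+10\eta^2\sigma^2$, and the first bound follows by induction. Lemma 1 also implies $\|\nabla F_\lambda\|^2\le40(F_\lambda-F_\lambda^*)$. Inserting this into Lemma 2(b) gives the second bound. ∎

Exact gradients correspond to $\sigma=0$. Mini-batches of $m$ independent samples have $\sigma^2\le4/m$, because the loss gradient of a single sample has squared norm at most 4.

**Theorem 2.** *On every dataset, the halving schedule with tangent decay halts with $L\le L^*+\varepsilon$ after at most*

$$\frac{480\,KN}{\varepsilon}+80\,KN\log K$$

*gradient steps.*

*Proof.* At the end of a stage, $\|\nabla F_\lambda\|^2\le\lambda^2B\le\lambda$. By Lemma 2, $W$ is interior and

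$$F_\lambda(w)-F_\lambda^*\le\lambda B/2,\qquad L(w)-L^*\le\lambda B .$$

The stopping condition thus certifies the claimed accuracy.

Let $\lambda'=\lambda/2$. We have $r_{\lambda'}\ge r_\lambda$, with equality on $[-\alpha,\alpha]$. Hence $F_{\lambda'}\ge(F_\lambda+L)/2$ everywhere, with equality at the current point. The next stage therefore starts with

$$F_{\lambda'}(w)-F_{\lambda'}^*\le\tfrac12\big(F_\lambda(w)-F_\lambda^*\big)+\tfrac12\big(L(w)-L^*\big)\le\tfrac32\lambda'B .$$

Each of its steps lowers $F_{\lambda'}$ by at least $\lambda'^2B/40$, so it has at most $60/\lambda'$ steps.

The first stage starts at the value $\log K$, and each step gains at least $1/(40B)$. It has at most $40B\log K$ steps. The final $\lambda$ exceeds $\varepsilon/(2B)$, so by a geometric sum the later stages take at most $240B/\varepsilon$ steps in total. ∎

### 5.2 Ordinary Weight Decay

**Theorem 3.** *On every dataset, the halving schedule with ordinary decay halts with $L\le L^*+\varepsilon$ after $O\big(K^2N^2(1/\varepsilon+\log K)\big)$ gradient steps.*

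*Proof.* Let $E=\nabla\tilde F_\lambda(w)$. We first show that

$$\|E\|\le\lambda\quad\Longrightarrow\quad\tilde F_\lambda(w)\le L^*+8\lambda B. \tag{8}$$

If $|a_j|\ge\pi/2$, then $(E_W)_{jj}=\lambda a_j$ has modulus greater than $\lambda$. So all $|a_j|<\pi/2$, and (6) applies. With $A=M-M^*$ and $\Delta=\mathcal J^{-1}(A)$,

$$\langle G,A\rangle=\langle E_W-\lambda W,\Delta\rangle\le\lambda\big(\|\Delta\|-\langle W,\Delta\rangle\big).$$

Let $\xi_j=\pm1$ be the sign of $a_j$, with $\xi_j=1$ if $a_j=0$. Put

$$\mu_j=1-\xi_jM^*_{jj}\in[0,2],\qquad h_j=(1-|\sin a_j|)/\gamma_j\in[0,1].$$

Then $\langle W,\Delta\rangle=\sum_j|a_j|(\mu_j/\gamma_j-h_j)$.

On the indices with a common sign $\xi$, we have $\xi A=(I-\xi M^*)-(I-\xi M)$. We bound three contributions to $\|\Delta\|$.

- The matrix $I-\xi M^*$ is positive semidefinite, so its entries have modulus at most $\sqrt{\mu_j\mu_k}$. By (6), the two signs together contribute at most $\sum_j\mu_j/\gamma_j$.
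- The diagonal matrices $I-\xi M$ contribute $(\sum_jh_j^2)^{1/2}\le\sqrt D$.
- For opposite signs, $s[a_j,a_k]\ge2/\pi$ and $A_{jk}=-M^*_{jk}$. These entries contribute at most $\frac\pi2\sqrt D$.

Using $1-|a_j|\le\gamma_j$, we obtain

$$\|\Delta\|-\langle W,\Delta\rangle\le\sum_j\frac{(1-|a_j|)\mu_j}{\gamma_j}+\sum_j|a_j|h_j+\big(1+\tfrac\pi2\big)\sqrt D\le(3+\pi)D .$$

Now (5) and $\|W\|^2\le\pi^2D/4$ give

$$\tilde F_\lambda(w)\le L^*+\lambda\Big(\tfrac12\|b^*\|^2+\tfrac12+\big(3+\pi+\tfrac{\pi^2}8\big)D\Big).$$

Together with (F3), this proves (8) and hence the accuracy claim.

Each step in a stage with parameter $\lambda$ gains at least $\lambda^2/40$. The first stage thus takes at most $40B^2\log K$ steps. By (8), each later stage starts at most $16\lambda B$ above $L^*$, so it takes at most $640B/\lambda$ steps. The final $\lambda$ exceeds $\varepsilon/(16B)$, and a geometric sum completes the proof. ∎

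### 5.3 A Matching Lower Bound

Rescaling the weights trades the steepness of a re-mapping against the learning rate. To compare re-mappings, we use the *effective learning rate* $\eta\Lambda^2$, where $\Lambda$ is the Lipschitz constant of $w\mapsto M(w)$. This quantity is invariant under rescaling. Ours is $1/20$.

We call a training run *stable* if there are numbers $F_t\ge L(w_t)$ with $F_0=L(w_0)$ and

$$\|w_{t+1}-w_t\|^2\le2\eta\,(F_t-F_{t+1}).$$

This is the usual descent inequality. It holds for (4) when $\eta$ is at most the inverse smoothness constant and the decay term is nonnegative and vanishes at $w_0$. It also holds for our schedule, since halving $\lambda$ never raises the current objective value.

A start is *neutral* if $b=0$ and the observables $M_1,M_2$ are either both zero or both non-identity products of $Z$ operators. Our classifier is neutral at $w=0$. So is that of Kölle et al. at any depth, since only its CNOT gates act there.

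**Theorem 4.** *Let $\varepsilon\le1/16$, and take the tilted dataset with $\delta=4\varepsilon$. For any circuit and any re-mapping, a stable run from a neutral start can reach $L(w_t)\le L^*+\varepsilon$ only if*

$$t\ge\frac{N}{512\,\eta\Lambda^2\,\varepsilon}.$$

*Proof.* Let $\kappa=\operatorname{tr}\big(Z_1(M_1-M_2)\big)/N$, so that $\kappa\le2$. By (2), $\bar u=\delta\kappa$. By (1),

$$L\ge\log2-\delta\kappa/2\ge\log2-\delta .$$

The choice $M_1=-M_2=Z_1$ shows that $L^*\le\log2-\delta+\delta^2/2$. As $\delta\le1/4$, the inequality $L\le L^*+\delta/4$ forces $\kappa\ge5/4$.

Every non-identity product of $Z$ operators other than $Z_1$ has expectation zero on each training state. At a neutral start, therefore, $\kappa\in\{0,\pm1\}$ and all margins equal $\delta\kappa$. This gives $F_0\le\log2+\delta$, so $F_0-F_t\le2\delta$.

The run must increase $\kappa$ by at least $1/4$. By the Cauchy–Schwarz inequality, this requires $\|M(w_t)-M(w_0)\|^2\ge N/32$. On the other hand, stability gives

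$$\|w_t-w_0\|^2\le t\sum_{\tau<t}\|w_{\tau+1}-w_\tau\|^2\le2\eta t(F_0-F_t)\le16\,\eta\varepsilon t .$$

Hence $16\,\eta\Lambda^2\varepsilon t\ge N/32$. ∎

For $K=2$ and $\eta\Lambda^2=1/20$, the optimal worst-case number of steps is thus $\Theta(N/\varepsilon)$, and Theorem 2 attains it.

### 5.4 Comparison with Entrywise Re-Mapping

Consider a binary classifier built from $R_Y$, $R_Z$ and CNOT gates. It may be one circuit on the data qubits with two measured qubits, as in Kölle et al. (2022). It may also be two identically wired circuits with ancillas in $|0\rangle$, as in Proposition 1. Each angle is $\theta_j=\varphi(w_j)$, where now $\varphi$ is any Lipschitz function with $\varphi(0)=0$. This covers all functions of Kölle et al. (2022, 2023), including the identity.

**Theorem 5.** *Suppose that the classifier has $g$ gates of type $R_Y$. Let $\mathcal T$ be any family of more than $g(g+1)/2$ nonempty sets of data qubits. Then there is a parity dataset with $T\in\mathcal T$ and $|V|\le2$ on which, for every $\lambda>0$, the point $w=0$ is a strict local minimum of $L+\frac\lambda2\|w\|^2$. The loss at this point is $\log2$.*

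*Proof.* Define the *flip set* of a Pauli string as the set of data qubits on which it acts as $X$ or $Y$. The flip set of a product is the symmetric difference of the flip sets of its factors.

Commuting the CNOT gates to the end turns each rotation into a rotation generated by a Pauli string. The generators that come from $R_Z$ gates have empty flip sets. So does the measured observable after conjugation by the CNOT gates.

Each Taylor term of $M_c(\theta)$ of degree at most two is a linear combination of products of that observable with at most two generators. At most $g+\binom g2$ nonempty flip sets occur in these terms. Choose $T\in\mathcal T$ different from all of them.

At $\theta=0$, either $M_1=M_2$ or both are non-identity products of $Z$ operators. In the first case, let $V=\emptyset$. In the second, let $V$ contain one qubit from the support of each. In both cases all margins vanish at $w=0$, so $L(0)=\log2$.

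A Pauli string has nonzero overlap with the operator in (3) only if its flip set is $T$. Hence $\bar u=O(\|\theta\|^3)=O(\|w\|^3)$. By (1),

$$L+\tfrac\lambda2\|w\|^2\ge\log2+\tfrac\lambda2\|w\|^2-O(\|w\|^3),$$

and the right side exceeds $\log2$ for all sufficiently small $w\ne0$. ∎

Gradient descent started at $w=0$, the center of the initialization range of Kölle et al., therefore stays at chance level forever, although $L^*<0.13$. Three cases are worth noting.

1. The circuit that Kölle et al. use for Wine has 13 qubits and 9 layers, so $g=117$. Since $117\cdot118/2=6903<2^{13}-1$, the theorem applies to this circuit with two readout qubits.
2. If $g\le n^a$ for a fixed integer $a$, the sets of size $2a+1$ suffice for large $n$. The hard dataset then has constant size.
3. The wiring of Proposition 1 for $N\le32$ has $g=O(n)$, so the sets of size three suffice for large $n$. This wiring can express the optimum. Entrywise re-mapping never leaves the loss $\log2$ on it. Spectral re-mapping, from zero weights and with ordinary weight decay, reaches $L^*+\varepsilon$ in $O(1/\varepsilon)$ steps by Theorem 3.

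## 6 CONCLUSION

Re-mapping the eigenvalues of the weights turns an observed speed-up into a guarantee. On every dataset, gradient descent comes within $\varepsilon$ of the best measurement in $O(KN(1/\varepsilon+\log K))$ steps. For two classes this is optimal at a fixed effective learning rate, while entrywise re-mapping can fail entirely.

The guarantee has costs. We use one circuit per class and up to $KN^2$ matrix weights, and our circuits are larger than the layered ones of Kölle et al. For angle embedding, the training can be simulated classically from the Gram matrix of the data, so we claim no quantum advantage. The lower bound concerns stable gradient descent through a re-mapping. Accelerated convex solvers that act directly on $M$ lie outside this class and can take fewer steps.

Our results concern the training loss. They do not cover test accuracy, Adam or hardware noise, and we ran no experiments. Two natural next steps are to remove the extra factor $KN$ for ordinary weight decay and to serve all classes with a single circuit.

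## REFERENCES

Agarwal, A., Kakade, S. M., Lee, J. D., and Mahajan, G. (2021). On the theory of policy gradient methods: Optimality, approximation, and distribution shift. *JMLR*, 22(98).

Barenco, A., et al. (1995). Elementary gates for quantum computation. *Physical Review A*, 52:3457.

Fatkhullin, I., He, N., and Hu, Y. (2023). Stochastic optimization under hidden convexity. arXiv preprint.

He, A., Liu, N., and Wilde, M. M. (2026). Fermi-Dirac machines as quantizations of neurons. arXiv:2605.24386.

Jing, M., Wang, X., Yu, Z., and Zhang, L. (2026). Multivariate quantum signal processing with optimal query complexity. arXiv:2610.03393.

Karimi, H., Nutini, J., and Schmidt, M. (2016). Linear convergence of gradient and proximal-gradient methods under the Polyak–Łojasiewicz condition. *ECML PKDD*.

Koh, D. E., Mundo, T., Sakos, I., and Varvitsiotis, A. (2026). Training variational quantum algorithms is NP-hard, even locally. arXiv:2610.05128.

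Kölle, M., Giovagnoli, A., Stein, J., Mansky, M. B., Hager, J., and Linnhoff-Popien, C. (2022). Improving convergence for quantum variational classifiers using weight re-mapping. arXiv:2212.14807.

Kölle, M., et al. (2023). Weight re-mapping for variational quantum algorithms. arXiv:2306.05776.

Liu, N. and Wilde, M. M. (2026). Fermi–Dirac thermal measurements: A framework for quantum hypothesis testing and semidefinite optimization. arXiv:2603.04061.

Nemkov, N. A., Kiktenko, E. O., and Fedorov, A. K. (2024). Barren plateaus swamped with traps. arXiv preprint.

Schön, C., Solano, E., Verstraete, F., Cirac, J. I., and Wolf, M. M. (2005). Sequential generation of entangled multiqubit states. *Physical Review Letters*, 95:110503.

Schuld, M. (2021). Supervised quantum machine learning models are kernel methods. arXiv:2101.11020.

Shende, V. V., Bullock, S. S., and Markov, I. L. (2006). Synthesis of quantum-logic circuits. *IEEE Transactions on Computer-Aided Design*, 25(6).

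Wiedmann, M., Burgarth, D., Dirr, G., Schulte-Herbrüggen, T., Malvetti, E., and Arenz, C. (2025). On the convergence of the variational quantum eigensolver and quantum optimal control. arXiv:2509.05295.

Yao, Y., Xing, R., Gu, Y., Huang, Y., and Yuan, X. (2026). A variational dissipative framework for quantum algorithms. arXiv:2605.25841.

You, X., Chakrabarti, S., Chen, B., and Wu, X. (2023). Analyzing convergence in quantum neural networks: Deviations from neural tangent kernels. arXiv:2303.14844.

You, X. and Wu, X. (2021). Exponentially many local minima in quantum neural networks. *ICML*.
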